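\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{tabularx,float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\XOR}{\mathrm{XOR}}
\title[Sparse tensors below logarithmic degree]{Concentration and regularization of sparse random tensors below logarithmic degree}
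\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $T$ be an order-$k$ tensor of side $n$ with independent Bernoulli entries of means at most $p$, and let $d=np$. Zhou and Zhu proved that $\|T-\E T\|=O(\sqrt d)$ with high probability when $d\ge c\log n$. We extend this bound to every $d\ge1$: it holds after the fibers of large degree are deleted and the surviving entries are multiplied by weights in $[1,2]$ computed from $T$ and $p$. For any $1\le R\le n$, time $n^{O(1)}e^{O(n/R)}$ suffices to replace $\log n$ by $\log R$, both in the degree condition and in the effective degree that governs the error below it. For $k\ge3$ we also prove a converse: a more accurate estimator can be turned into a test for planted noisy $k$-XOR. Under the conjectured hardness of that problem, our trade-off is optimal for $d\ge1$ and $R\ge(\log n)^{O(1)}$, and the best polynomial-time error is determined up to constants at every sparsity outside the window $p=n^{-k/2+o(1)}$. This gives a conditional negative answer to the question of Zhou and Zhu on polynomial-time minimax regularization.
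\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The adjacency matrix of a sparse random graph is far from its mean in operator norm, because a few vertices have atypically large degrees. This defect is easy to repair. Once those vertices are removed or down-weighted, the matrix concentrates at the scale $\sqrt d$ for every degree $d\ge1$~\cite{FO05,LLV17}. Many spectral algorithms for sparse networks start with this step. We ask whether the same repair exists for tensors, and how much computation it takes.

Let $T$ be an $n\times\cdots\times n$ tensor of order $k$ with independent Bernoulli entries. Its mean $P=\E T$ is unknown and has entries in $[0,p]$. Put $d=np$. The main theorem of Zhou and Zhu~\cite[Theorem~2.1 and Corollary~2.3]{ZZ26} states that
\begin{equation}\label{eq:zz}
 d\ge c\log n\quad\Longrightarrow\quad
 \Pp\{\|T-P\|>C_{k,r,c}\sqrt d\}\le n^{-r}.
\end{equation}
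For $d=o(\log n)$ the conclusion fails because of large fibers. They also observe that deleting these fibers does not help when $k\ge3$: at constant degree, it shifts the mean by order $n^{k/2-1}$. To estimate $P$ below logarithmic degree, they replace the observation by a dense tensor, fitted through a linear program with $e^{\Theta(n)}$ constraints. They ask whether polynomial time is enough.

Our first two results extend \eqref{eq:zz} to all degrees. The trimmed tensor concentrates around its own mean at the scale $\sqrt d$ for every $d\ge1$ (Theorem~\ref{thm:trim}). Its bias can then be removed by slightly increasing the weights of the surviving entries. For each integer $1\le R\le n$, Theorem~\ref{thm:main} gives such a reweighted tensor $\widehat T_R$, computable in time $n^{O(1)}e^{O(n/R)}$, with
\begin{equation}\label{eq:new}
 d\ge c\log(eR)\quad\Longrightarrow\quad
 \Pp\{\|\widehat T_R-P\|>C_{k,r,c}\sqrt d\}\le n^{-r}.
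\end{equation}
At $R=n$ we have $\widehat T_R=T$ with high probability. At $R=1$ the logarithmic condition has disappeared.

It is natural to suspect that the running time in \eqref{eq:new} is wasteful. We give evidence that it is not. Theorem~\ref{thm:reduction} converts any substantially better estimator, of any form, into a test for planted noisy $k$-XOR. If that problem is as hard as conjectured, then for $d\ge1$ the error $O(\sqrt d)$ costs time $\exp(ne^{-\Theta(d)})$, up to logarithmic factors in the exponent and polynomial overhead. Moreover, away from $p=n^{-k/2+o(1)}$, no polynomial-time estimator improves by more than a constant factor on the better of the two trivial estimators $T$ and $0$ (Theorem~\ref{thm:lower}). The upper bounds and the reduction are unconditional. The lower bounds on running time are conditional.

\medskip
\noindent\textit{The proof mechanism.}
We use the Kahn--Szemer\'edi division into light and heavy tuples~\cite{FKS89}, and we take the heavy estimate from~\cite{ZZ26}. The new difficulty is in the light part, since trimming makes the entries dependent. We prove a Bernstein inequality for the \emph{deleted} entries, with a variance proxy that is exponentially small in the cutoff (Lemma~\ref{lem:excess}). This gain allows us to fit the weights separately on $R^k$ small blocks and to add up the errors.

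For the converse, we hide a rank-one signal in $P$ and consider the overlap of the estimator with this signal as a function of the signal size. Accuracy forces this function to be close to a line. On the other hand, an accurate estimator has small fibers, so it responds weakly to the entries in a fiber of large degree. A moment-matching construction makes the slope at the origin depend essentially on those entries only. The slope is therefore too small, and the overlap cannot be a polynomial of low degree. Random thinning turns this high-degree behavior into a test.

\subsection{Notation and definitions}

For $x=(x_1,\ldots,x_k)$ and $\bi=(i_1,\ldots,i_k)\in[n]^k$, write $x_\bi=\prod_jx_{j,i_j}$. The spectral norm of $A=(a_\bi)$ is
\[
 \|A\|=\sup_{\|x_1\|_2,\ldots,\|x_k\|_2\le1}\Bigl|\sum_\bi a_\bi x_\bi\Bigr|.
\]
The symbols $\langle\cdot,\cdot\rangle$, $\odot$, $\|\cdot\|_F$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ denote the entrywise inner product, product and norms. A \emph{mode-$j$ fiber} is a set of $n$ indices that differ only in coordinate $j$. Its \emph{degree} is the sum of the entries of $T$ on it. The Euclidean norm of any fiber of $A$ is at most $\|A\|$.

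Throughout, $n\ge2$, $0<p\le1$, $d=np$ and $\mathcal P(p)=[0,p]^{[n]^k}$. The entries $t_\bi\sim\operatorname{Bernoulli}(p_\bi)$ are independent, with $P=(p_\bi)\in\mathcal P(p)$. Constants $c_k,C_k>0$ depend only on $k$ and may change between occurrences.

\begin{definition}[Effective degree at level $R$]
For $R\ge1$, put
\begin{equation}\label{eq:dR}
 d_R=\max\left\{1,\ d+\frac{\log R}{\log(e+\log R/d)}\right\}.
\end{equation}
\end{definition}

Thus $d_1=\max\{1,d\}$, and $d_n$ is the effective degree $d_{\mathrm{eff}}$ of~\cite{ZZ26}. The quantity $d_R$ is nondecreasing in $R$, and $d_{R^\gamma}\ge\gamma d_R$ for $0<\gamma\le1$.

The \emph{risk} of a possibly randomized estimator $\widehat P$ is $\sup_{P\in\mathcal P(p)}\E_P\|\widehat P(T)-P\|$. For $n\ge16$, by \cite[Theorem~2.5]{ZZ26} and \cite[Theorem~2.7]{ZZ21}, the smallest risk is, up to constants depending on $k$,
\begin{equation}\label{eq:minimax}
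 \min\{\sqrt d,\ pn^{k/2}\}.
\end{equation}
Randomization does not lower it, by Jensen's inequality. In the lower bounds, the \emph{cost} of an estimator or test is the size of a randomized Boolean circuit computing it. The real parameters of our procedures are needed only to polynomially many bits, and we ignore their rounding.

\subsection{Related work}

\smallskip\noindent\emph{Norms of random tensors.}
Bounds with logarithmic losses were obtained in~\cite{FW95,ZZ21,Boe24}, and Lucca and Pesenti~\cite{LP26} treated very sparse tensors. After~\cite{ZZ26}, Lin and Lu~\cite{LL26} compared the expected norm with the largest fiber norm for all centered integrable i.i.d.\ entries. Dai and Wang~\cite{DW26} determined it for inhomogeneous Gaussian and sparse Gaussian tensors. These sharp results concern unmodified tensors with independent entries, whose norm includes the contribution of the largest fiber. Our aim is to remove that contribution.

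\smallskip\noindent\emph{Regularization.}
For matrices, the model results are due to Feige and Ofek~\cite{FO05} and to Le, Levina and Vershynin~\cite{LLV17}. For tensors, trimming a matrix unfolding gives the larger scale $\sqrt{n^mp}$ with $m\ge k/2$~\cite{ZZ21}. The closest earlier work is the light-fitting estimator of~\cite{ZZ26}. We borrow its idea of minimizing light residuals over a net, and apply it block by block to the deleted entries.

\smallskip\noindent\emph{Average-case hardness.}
Hardness assumptions on random constraint satisfaction and noisy XOR go back to Feige~\cite{F02} and Alekhnovich~\cite{A03}. Barak and Moitra~\cite{BM16} related them to tensor completion. An estimator that is accurate in spectral norm may have only a polynomially small correlation with a planted signal, so our reduction needs an amplification step. Averaging over random subinstances for this purpose appears in the work of Hirahara and Shimizu~\cite{HS24} on planted clique. Nagda and Raghavendra~\cite{NR25} combined such averaging with the removal of low-degree components and with anticoncentration, and Section~\ref{sec:test} follows their strategy. Moment-matching priors are a standard tool for minimax lower bounds; see~\cite{WY16}.

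\subsection*{Organization of the paper}
The results are stated in Section~\ref{sec:main}. Section~\ref{sec:trim} treats the trimmed tensor, Section~\ref{sec:weights} analyzes the reweighting, and Section~\ref{sec:lower} contains the reduction and its consequences.

\section{Main results}\label{sec:main}

\subsection{Concentration after trimming}

Fix a positive integer $M$, and call a fiber \emph{large} if its degree exceeds $M$. Write $T=T^-+T^+$, where $T^+$ consists of the ones of $T$ that lie in at least one large fiber, of any mode. Thus $T^-$ is obtained by deleting all large fibers.

\begin{theorem}[Concentration at every degree]\label{thm:trim}
Let $k\ge2$ and $M\ge21d$. For every deterministic tensor $A$ with $\|A\|_\infty\le1$ and every $r>0$,
\begin{equation}\label{eq:trim}
 \Pp\bigl\{\|A\odot(T^--\E T^-)\|>C_k(1+r)\sqrt M\bigr\}\le n^{-r}.
\end{equation}
Moreover, for every $\bi$,
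\begin{equation}\label{eq:bias}
 p_\bi-\E t^-_\bi=\E t^+_\bi\le k(ed/M)^Mp_\bi.
\end{equation}
\end{theorem}

For $d\ge1$ and $M=\lceil21d\rceil$, the scale in \eqref{eq:trim} is $\sqrt d$. The theorem also contains \eqref{eq:zz}. Indeed, take $M=\lceil(30k+2r)d_n\rceil$. By \eqref{eq:bias} and Lemma~\ref{lem:cutoff} below, $\E\|T^+\|_1\le n^{-r}$. Hence $\|P-\E T^-\|\le1$, and $T^-=T$ outside an event of probability $n^{-r}$. This gives $\|T-P\|\le C_{k,r}\sqrt{d_n}$ with probability at least $1-2n^{-r}$.

\subsection{Regularization by reweighting}

If all $p_\bi$ are equal, then $\E T^-$ is a scalar multiple of $P$, and one rescaling removes the bias. In general the correct factor varies from entry to entry and depends on the unknown $P$. Algorithm~\ref{alg:main} chooses the factors from the data, so that the added weight imitates the deleted entries.

Let $\mathcal N_b$ be the set of points of the lattice $\lceil2k\sqrt b\,\rceil^{-1}\mathbb Z^b$ in the closed unit ball of $\R^b$. For a box $B=I_1\times\cdots\times I_k$, let $\mathcal N(B)=\mathcal N_{|I_1|}\times\cdots\times\mathcal N_{|I_k|}$, where the $j$th vector is indexed by $I_j$.

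\begin{table}[H]
\renewcommand{\tablename}{Algorithm}
\caption{Trimming and blockwise reweighting}\label{alg:main}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\linewidth}{@{}p{0.1\linewidth}X@{}}
\hline
Input & The tensor $T$, the bound $p$, and an integer $1\le R\le n$.\\
Setup & Put $M=\lceil30k\,d_R\rceil$ and $\tau=R^{-k/2}\sqrt M/n$. Split $[n]$ into $R$ intervals of length at most $\lceil n/R\rceil$. Their products split $[n]^k$ into $R^k$ blocks.\\
Step 1 & Compute $T^-$ and $T^+$ with cutoff $M$.\\
Step 2 & On each block $B$, choose $\omega\in[0,R^{-k}]^B$ to minimize
\[
 F_B(\omega)=\max_{x\in\mathcal N(B)}
 \Bigl|\sum_{\bi\in B:\ |x_\bi|\le\tau}(t^+_\bi-\omega_\bi t^-_\bi)\,x_\bi\Bigr|.
\]
If $T^+$ vanishes on $B$, take $\omega=0$ there.\\
Output & The tensor $\widehat T_R$ with entries $(1+\omega_\bi)t^-_\bi$.\\
\hline
\end{tabularx}
\end{table}

\begin{theorem}[Concentration around the original mean]\label{thm:main}
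Let $k\ge2$, and let $1\le R\le n$ be an integer. Algorithm~\ref{alg:main} runs in time $n^{C_k}e^{C_kn/R}$. For every $P\in\mathcal P(p)$ and $r>0$,
\begin{equation}\label{eq:main}
 \Pp\bigl\{\|\widehat T_R-P\|>C_k(1+r)\sqrt{d_R}\bigr\}\le n^{-r}.
\end{equation}
In particular, the risk of $\widehat T_R$ is at most $C_k\sqrt{d_R}$.
\end{theorem}

If $d\ge c\log(eR)$, then $d_R\le C_cd$, which gives \eqref{eq:new}.

\smallskip\noindent\emph{Comparison with \cite{ZZ26}.}
For $d\ge1$, the choice $R=\min\{n,\lceil e^d\rceil\}$ attains the minimax rate $\sqrt d$ in time $n^{C_k}\exp(C_kne^{-d})$. This is $e^{o(n)}$ as soon as $d\to\infty$, however slowly, whereas the program in~\cite{ZZ26} has $e^{\Theta(n)}$ constraints. Our output is also sparse. It is supported on the observed entries, and its nonzero values lie in $[1,1+R^{-k}]$.

\subsection{The cost of regularization}

Let $k\ge3$. Put $X=x_1\otimes\cdots\otimes x_k$, where the $x_j$ are independent and uniform on $\{\pm1\}^n$. For $0<q\le1$ and $|\beta|\le1$, let $\XOR(q,\beta)$ be the law of a tensor $y$ whose entries are independent given $X$, with
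\[
 \Pp\{y_\bi=0\mid X\}=1-q,\qquad
 \Pp\{y_\bi=\pm1\mid X\}=\tfrac q2(1\pm\beta X_\bi).
\]
For $0<\beta\le1/2$, the \emph{XOR problem} $(q,\beta)$ is to distinguish $\XOR(q,\beta)$ from $\XOR(q,0)$. A test \emph{solves} it if both error probabilities are at most $1/4$. Its \emph{strength} is $q\beta^2n^{k-1}$. Exhaustive search succeeds once the strength exceeds a large constant.

\begin{theorem}[From estimation to detection]\label{thm:reduction}
Fix $k\ge3$ and let $n$ be sufficiently large. Let $\log n\le Q\le n^{1/20}$ and $pn^{k/2}\ge6Q^2$. If an estimator has risk at most $c_k\sqrt{d_Q}$, then some XOR problem of strength $9Q^{11}/d$ is solved by a test that uses at most $n^{C_k}$ calls to the estimator and $n^{C_k}$ further operations.
\end{theorem}

We combine this with two forms of the conjectured hardness of noisy XOR.
\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item\label{H1} For all $\gamma,C>0$ and all sufficiently large $n$, no XOR problem of strength at most $n^{k/2-1-\gamma}$ is solved at cost $n^C$.
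\item\label{H2} There is $a\ge1$ such that, for all sufficiently large $n$ and all $\log n\le S\le n^{1/(2a)}$, solving any XOR problem of strength at most $S$ costs at least $\exp(n/S^a)$.
\end{enumerate}
Constant $\beta$ gives the usual sparse noisy parity problem, and $q=1$ gives a Boolean form of tensor PCA. In these cases the best known running time at strength $S$ is $\exp(nS^{-2/(k-2)})$, up to logarithmic factors in the exponent and polynomial overhead~\cite{RRS17,WEM19}. Corresponding lower bounds are known for sum-of-squares refutation~\cite{KMOW17} and for low-degree tests~\cite{KWB19}. The norm of the low-degree likelihood ratio depends on $(q,\beta)$ only through $q\beta^2$, so that method predicts the same threshold at all intermediate densities. Hypothesis~\ref{H2} does not ask for the sharp exponent.

\begin{theorem}[Conditional matching lower bounds]\label{thm:lower}
Fix $k\ge3$, $C>0$ and $0<\gamma\le1$. The following statements hold for all sufficiently large $n$.
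\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Assume \textup{\ref{H2}}. If $d\ge1$ and $(\log n)^{24a}\le R\le n$, then every estimator of cost at most $n^Ce^{Cn/R}$ has risk at least $c_{k,a}\sqrt{d_R}$.
\item Assume \textup{\ref{H1}}. If $p\le n^{-k/2-\gamma}$ or $p\ge n^{-k/2+\gamma}$, then every estimator of cost at most $n^C$ has risk at least
\begin{equation}\label{eq:poly-rate}
 c_{k,\gamma}\min\{\sqrt{d_n},\ pn^{k/2}\}.
\end{equation}
\end{enumerate}
\end{theorem}

Part (i) matches Theorem~\ref{thm:main}. The rate in part (ii) is attained by $T$ or by $0$. For example, at $p=1/n$ the minimax risk is of constant order, while the polynomial-time risk has order $\sqrt{\log n/\log\log n}$.

\begin{corollary}[The question of Zhou and Zhu]\label{cor:question}
Fix $k\ge3$ and assume \textup{\ref{H1}}. If $pn^{k-1}\to\infty$ and $np=o(\log n)$, then the risk of every polynomial-time estimator, divided by the minimax risk, tends to infinity.
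\end{corollary}

In the two remaining regimes, $p=O(n^{1-k})$ and $np\ge c\log n$, the estimators $0$ and $T$ are respectively minimax up to constants.

\smallskip\noindent\emph{Scope of the lower bounds.}
Some hypothesis is needed. Deciding whether a constraint in Step~2 is violated is a problem in NP. If $\mathrm P=\mathrm{NP}$, the ellipsoid method would therefore compute $\widehat T_1$ in polynomial time. Three cases remain incomplete. We have no matching lower bound for $R<(\log n)^{24a}$. For $p=n^{-k/2+o(1)}$, the polynomial-time rate is determined only up to a factor $n^{o(1)}$. For $d<1$, we do not determine the rate at intermediate running times.

\section{Proof of Theorem~\ref{thm:trim}}\label{sec:trim}

Throughout this section $M\ge21d$, and
\[
 \theta_0=(e^2d/M)^M,\qquad \theta=(21d/M)^M.
\]
Since $M^2\le e^M$ and $e^3<21$, we have $M^2\theta_0\le\theta\le1$.

If $t^+_\bi=1$, then $t_\bi=1$ and one of the $k$ fibers through $\bi$ contains $M$ further ones. A union bound gives $\E t^+_\bi\le p_\bi k\binom nMp^M$, which proves \eqref{eq:bias}.

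\subsection{Discretization}

Rounding the coordinates toward zero moves a point of the unit ball to a point of $\mathcal N_b$ at distance at most $1/(2k)$. A volume comparison gives $|\mathcal N_b|\le e^{C_kb}$. Rounding the $k$ vectors one after another changes the multilinear form of a tensor $U$ by at most $\|U\|/2$. Hence, for $U$ indexed by a box $B$,
\begin{equation}\label{eq:net}
 \|U\|\le2\max_{x\in\mathcal N(B)}\Bigl|\sum_{\bi\in B}u_\bi x_\bi\Bigr|.
\end{equation}

\subsection{Light tuples}

Let $\phi(u)=e^u-u-1$, so that $\phi(u)\le u^2$ for $|u|\le1$. By independence,
\begin{equation}\label{eq:bernstein}
 \log\E e^{\langle w,T-P\rangle}\le\sum_\bi p_\bi\phi(w_\bi)\le p\|w\|_F^2
 \qquad(\|w\|_\infty\le1).
\end{equation}
The deleted entries are dependent, but they satisfy the same inequality with a much smaller variance.

\begin{lemma}[Bernstein inequality for the deleted entries]\label{lem:excess}
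If $\|w\|_\infty\le1/(2k)$, then
\[
 \log\E e^{\langle w,T^+-\E T^+\rangle}\le C_k\theta p\|w\|_F^2.
\]
\end{lemma}
\begin{proof}
Write $2w=v+v'$, where $v$ keeps the entries of $2w$ of magnitude at most $1/(kM+1)$ and $v'$ keeps the others. By the Cauchy--Schwarz inequality, it suffices to prove the bound for $v$ and for $v'$.

\emph{Small coefficients.}
Put $Z=\langle v,T^+\rangle$, and let $Z_\bj$ be its value after $t_\bj$ is set to zero. This operation removes a set $E_\bj$ from the support of $T^+$, and $Z-Z_\bj=\sum_{\bi\in E_\bj}v_\bi$. Suppose that $\bi\in E_\bj$ and $\bi\ne\bj$. Then $t_\bj=1$, and every large fiber through $\bi$ contains $\bj$ and has degree exactly $M+1$. It follows that $|E_\bj|\le kM+1$, and that each $\bi$ belongs to at most $M+1$ of the sets $E_\bj$. Therefore
\begin{equation}\label{eq:differences}
 |Z-Z_\bj|\le1,\qquad
 \sum_\bj(Z-Z_\bj)^2\le(kM+1)(M+1)\sum_\bi v_\bi^2t^+_\bi.
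\end{equation}

For $0<\lambda\le1$, let $\Pp_\lambda$ have density $e^{\lambda Z}/\E e^{\lambda Z}$ with respect to $\Pp$. By the first bound in \eqref{eq:differences}, the tilt multiplies the conditional odds of $t_\bj=1$, given all other entries, by at most $e$. The conditional probability is thus at most $ep$. Any $M+1$ specified entries are all equal to one with $\Pp_\lambda$-probability at most $(ep)^{M+1}$. Hence
\[
 \E_\lambda t^+_\bi\le k\binom nM(ep)^{M+1}\le ekp\theta_0.
\]
Let $\Psi(\lambda)=\log\E e^{\lambda(Z-\E Z)}$. Since $Z_\bj$ does not depend on $t_\bj$, the modified logarithmic Sobolev inequality for independent variables \cite[Theorem~6.6]{BLM13} states that
\[
 \lambda\Psi'(\lambda)-\Psi(\lambda)\le\sum_\bj\E_\lambda\phi\bigl(-\lambda(Z-Z_\bj)\bigr).
\]
By \eqref{eq:differences}, the right side is at most $\lambda^2C_kM^2\theta_0p\|v\|_F^2$. Divide by $\lambda^2$ and integrate $(\Psi(\lambda)/\lambda)'$ over $(0,1]$. This gives $\Psi(1)\le C_k\theta p\|v\|_F^2$.

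\emph{Large coefficients.}
Here we do not need cancellation. Let $T^{(j)}$ consist of the ones in large mode-$j$ fibers, so that $T^+\le\sum_jT^{(j)}$. Take a fiber $f$ with degree $N$, and coefficients $u_\bi\in[0,1]$. The inequality $e^z\le1+ze^z$ gives
\[
 \exp\Bigl(\one\{N>M\}\sum_{\bi\in f}u_\bi t_\bi\Bigr)
 \le1+\sum_{\bi\in f}u_\bi t_\bi e^N\one\{N>M\}.
\]
With $N'=N-t_\bi$ and $z=M/d\ge e$,
\[
 \E\bigl[t_\bi e^N\one\{N>M\}\bigr]
 \le ep\,(e/z)^M\,\E z^{N'}\le ep\,(e/z)^Me^{dz}=ep\theta_0.
\]
The mode-$j$ fibers are independent, so $\log\E e^{\langle u,T^{(j)}\rangle}\le ep\theta_0\|u\|_1$. Apply this with $u=k|v'|$ and use H\"older's inequality over the $k$ modes. Together with \eqref{eq:bias}, this yields
\[
 \log\E e^{\langle v',T^+-\E T^+\rangle}\le(e+1)kp\theta_0\|v'\|_1.
\]
Finally, $\|v'\|_1\le(kM+1)\|v'\|_F^2$ and $M\theta_0\le\theta$.
\end{proof}

\subsection{Heavy tuples}

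We quote the two statements needed from~\cite{ZZ26}. Let $1\le D\le n$ and $L=1+\lfloor\log_2(n/\sqrt D)\rfloor$. Put $I_\mu(u)=u\log(u/\mu)-u+\mu$ for $u\ge\mu$, and $I_\mu(u)=0$ for $u<\mu$. Say that a nonnegative tensor $U$ has \emph{discrepancy at most $K$} if the following holds. Whenever at most $L$ disjoint nonempty subsets of $[n]$ are chosen in each mode, and $\mathcal B$ is a nonempty family of boxes with sides among these sets,
\[
 \sum_{B\in\mathcal B}I_{D|B|/n}\Bigl(\sum_{\bi\in B}u_\bi\Bigr)
 \le K\Bigl(\sum_{j=1}^k\sum_{S\in\mathcal B_j}|S|\log\frac{en}{|S|}+|\mathcal B|\log(eL)\Bigr).
\]
Here $\mathcal B_j$ is the set of distinct mode-$j$ sides of the boxes in $\mathcal B$.

\begin{lemma}[{\cite[Lemma~3.5 and Proposition~3.7]{ZZ26}}]\label{lem:zz}
For $r>0$, a tensor with independent Bernoulli$(D/n)$ entries has discrepancy at most $2(r+k+3)$ with probability at least $1-n^{-r}$. If a nonnegative tensor $U$ has discrepancy at most $K$ and all fiber sums at most $D$, then for all unit vectors $x_1,\ldots,x_k$,
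\[
 \sum_{\bi:\ |x_\bi|>\sqrt D/n}u_\bi|x_\bi|\le C_k(1+K)\sqrt D.
\]
\end{lemma}

Take $D=\min\{M,n\}\ge d$ and $\tau_0=\sqrt D/n$. Couple $T$ below a Bernoulli$(D/n)$ tensor. Since $I_\mu$ is nondecreasing, $T^-$ inherits its discrepancy bound. All fiber sums of $T^-$ are at most $D$. Thus, with probability at least $1-n^{-r}$,
\begin{equation}\label{eq:heavy}
 \sum_{\bi:\ |x_\bi|>\tau_0}t^-_\bi|x_\bi|\le C_k(1+r)\sqrt D
 \qquad\text{whenever }\|x_1\|_2,\ldots,\|x_k\|_2\le1.
\end{equation}
Shorter vectors are allowed because normalizing them only increases the sum.

\subsection{Completion of the proof}

\begin{proof}[Proof of \eqref{eq:trim}]
Fix $x\in\mathcal N([n]^k)$ and put $w_\bi=a_\bi x_\bi\one\{|x_\bi|\le\tau_0\}$. The light part of the form is
\[
 \langle w,T^--\E T^-\rangle=\langle w,T-P\rangle-\langle w,T^+-\E T^+\rangle.
\]
Apply \eqref{eq:bernstein} and Lemma~\ref{lem:excess} to $\pm w/(2k\tau_0)$. Each logarithmic moment is at most $C_kp/\tau_0^2\le C_kn$. By Markov's inequality and a union bound over the net, all light parts are at most $C_k(1+r)n\tau_0=C_k(1+r)\sqrt D$ in absolute value, with probability at least $1-e^{-rn}$.

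The heavy part of $A\odot T^-$ is bounded by \eqref{eq:heavy}. The heavy part of its mean is at most
\[
 \frac p{\tau_0}\sum_\bi x_\bi^2\le\frac d{\sqrt D}\le\sqrt D.
\]
Now \eqref{eq:net} gives the bound with failure probability at most $2n^{-r}$. Replace $r$ by $r+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:weights}

We first show that a cutoff of order $d_R$ makes $\theta$ polynomially small in $R$. We then compare the fitted weights with ideal weights that depend on $P$.

\begin{lemma}[Choice of the cutoff]\label{lem:cutoff}
If $K\ge58$ and $M\ge Kd_R$, then $\theta=(21d/M)^M\le R^{-K/2}$.
\end{lemma}
\begin{proof}
Put $u=\log R/d$. Since $\log z\le\sqrt z$ and $58>21e$,
\[
 \frac M{21d}\ge\frac K{21}\cdot\frac{1+u}{\log(e+u)}\ge\frac{e+u}{\log(e+u)}\ge\sqrt{e+u}.
\]
Also $M\ge K\log R/\log(e+u)$. Hence $M\log(M/(21d))\ge\frac K2\log R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
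Step~2 consists of $R^k$ linear programs, each with at most $n^k+1$ variables and $e^{C_kn/R}$ constraints. This gives the running time. If $M\ge n$, then $\widehat T_R=T^-=T$ and Theorem~\ref{thm:trim} applies. Assume that $M<n$, so that $\tau_0=\sqrt M/n$ and $\tau=R^{-k/2}\tau_0$.

\emph{The ideal weights.}
Lemma~\ref{lem:cutoff} gives $\theta\le R^{-k}$. Since $M\ge30k$, the bound \eqref{eq:bias} gives $\E t^+_\bi\le\theta p_\bi/2$. Define $\omega^*_\bi=\E t^+_\bi/\E t^-_\bi$, with $\omega^*_\bi=0$ if $p_\bi=0$. Then $0\le\omega^*_\bi\le R^{-k}$, so $\omega^*$ is feasible, and $(1+\omega^*)\odot\E T^-=P$. Thus
\begin{equation}\label{eq:split}
 \widehat T_R-P=(1+\omega^*)\odot(T^--\E T^-)+U,
 \qquad U=(\omega-\omega^*)\odot T^-.
\end{equation}
Theorem~\ref{thm:trim} bounds the first term. We bound the restriction $U_B$ of $U$ to each block. There are at most $e^{C_kn}$ pairs $(B,x)$ with $x\in\mathcal N(B)$.

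\emph{Light tuples in a block.}
The residual at the ideal weights is
\[
 T^+-\omega^*\odot T^-=(1+\omega^*)\odot(T^+-\E T^+)-\omega^*\odot(T-P).
\]
By the Cauchy--Schwarz inequality, Lemma~\ref{lem:excess} and \eqref{eq:bernstein},
\[
 \log\E e^{\langle v,\,T^+-\omega^*\odot T^-\rangle}\le C_kR^{-k}p\|v\|_F^2
 \qquad(\|v\|_\infty\le1/(8k)).
\]
Take $v_\bi=\pm x_\bi\one\{|x_\bi|\le\tau\}/(8k\tau)$ on $B$, and zero elsewhere. The right side is then at most $C_kp/\tau_0^2\le C_kn$. With probability at least $1-e^{-rn}$, every block therefore satisfies
\begin{equation}\label{eq:block-light}
 F_B(\omega^*)\le C_k(1+r)n\tau=C_k(1+r)R^{-k/2}\sqrt M.
\end{equation}
Since $F_B(\omega)\le F_B(\omega^*)$, the tuples with $|x_\bi|\le\tau$ contribute at most $2F_B(\omega^*)$ to the form of $U_B$ at any net point.

\emph{The remaining tuples.}
Let $V$ be the sum of $t_\bi|x_\bi|$ over $\bi\in B$ with $\tau<|x_\bi|\le\tau_0$. Using $e^z-1\le2z$ on $[0,1]$ and $|x_\bi|\le x_\bi^2/\tau$, we get
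\[
 \log\E e^{V/\tau_0}\le\frac{2p}{\tau\tau_0}\le2R^{k/2}n.
\]
So $V\le C_k(1+r)R^{k/2}\sqrt M$ for all pairs $(B,x)$, with probability at least $1-e^{-rn}$. Tuples with $|x_\bi|>\tau_0$ are covered by \eqref{eq:heavy}. Since $|u_\bi|\le R^{-k}t^-_\bi$,
\begin{equation}\label{eq:block-heavy}
 \sum_{\bi\in B:\ |x_\bi|>\tau}|u_\bi x_\bi|\le C_k(1+r)R^{-k/2}\sqrt M.
\end{equation}

\emph{Summing over blocks.}
By \eqref{eq:net}, \eqref{eq:block-light} and \eqref{eq:block-heavy}, every block satisfies $\|U_B\|\le C_k(1+r)R^{-k/2}\sqrt M$. The norms of the restrictions of a unit vector to the $R$ intervals sum to at most $\sqrt R$. Hence
\[
 \|U\|\le R^{k/2}\max_B\|U_B\|\le C_k(1+r)\sqrt M.
\]
The exceptional events have total probability at most $4n^{-r}$. Replacing $r$ by $r+2$ and using \eqref{eq:split} proves \eqref{eq:main}. Integration in $r$ gives the risk bound.
\end{proof}

\section{Proofs of the lower bounds}\label{sec:lower}

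All the lower bounds come from one reduction. For a positive integer $s$, put
\[
 \kappa_s=\frac18\Bigl(\frac d{8s}\Bigr)^{s-1}e^{-d/2}.
\]

\begin{proposition}[General reduction]\label{prop:reduction}
Fix $k\ge3$, put $c_*=1/(2000k)$, and let $n$ be sufficiently large in terms of $k$. Let $n^{1-k}\le p\le(\log n)/n$, and let $1\le s\le\log n$ be an integer. Suppose that
\begin{equation}\label{eq:conditions}
 \kappa_s\ge n^{-1/4},\qquad 0<\Lambda\le\tfrac16pn^{k/2},\qquad
 p\le\eps\le(\log n)^{-5},\qquad \eps\Lambda^2\le c_*\kappa_s^2.
\end{equation}
Put $\delta=\Lambda/(pn^{k/2})$. If an estimator $\widehat P$ has risk
\begin{equation}\label{eq:risk}
 \rho\le c_*\min\Bigl\{\sqrt s,\ \kappa_s\Lambda\frac{\log(1/\eps)}{\log n}\Bigr\},
\end{equation}
then the XOR problem $(p/\eps,3\delta)$, whose strength is $9\Lambda^2/(\eps d)$, is solved with at most $n^{C_k}$ calls to $\widehat P$ and $n^{C_k}$ further operations.
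\end{proposition}

These assumptions remain in force until the end of Section~\ref{sec:test}. By \eqref{eq:minimax}, $\rho\ge c_k\sqrt d$. Since $p\le(\log n)/n$ and $\log(1/\eps)\le k\log n$, for large $n$ we have
\begin{equation}\label{eq:order}
 p\sqrt n\le\rho\le\Lambda.
\end{equation}

\subsection{A moment-matching channel}

We convert $y\in\{0,\pm1\}^{[n]^k}$ into an input $T$ for the estimator. In this section $f$ ranges over the $n^{k-1}$ mode-one fibers. Put $h=p/(2s)$. Independently for each $f$, draw $J_f\in\{0,\ldots,s\}$ with
\[
 \Pp\{J_f=j\}=\frac1W\binom sj(1+jh)^n,
\]
where $W\le2^se^{d/2}$ is the normalizing constant. Set
\[
 g_f=(-1)^{s-J_f},\qquad u_f=\frac{J_fh}{1+J_fh}\le\frac p2.
\]
Independently for $\bi\in f$, put $t_\bi=1$ with probability $2u_f/p$ if $y_\bi=g_f$, and put $t_\bi=0$ in all other cases.

Write $\E_\beta$ for expectation when $y\sim\XOR(p,\beta)$. Given $X$ and $(J_f)$, the entries of $T$ are then independent Bernoulli variables with means
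\begin{equation}\label{eq:means}
 p_\bi=u_f(1+\beta g_fX_\bi)\in[0,p]\qquad(\bi\in f).
\end{equation}
So the risk bound applies conditionally, with this mean tensor $P$.

The law of $J_f$ is chosen so that, for $0\le l\le n$,
\begin{equation}\label{eq:moments}
 \pi_l:=\E\bigl[g_fu_f^l(1-u_f)^{n-l}\bigr]
 =\frac{h^l}W\sum_{j=0}^s(-1)^{s-j}\binom sjj^l.
\end{equation}
The last sum counts the surjections from $[l]$ onto $[s]$. Hence $\pi_l\ge0$ for all $l$, $\pi_l=0$ for $l<s$, and $\pi_s=s!\,h^s/W$. Define $\kappa=\E[g_fu_f]/p\le1/2$. The formula for the binomial mean gives
\begin{equation}\label{eq:kappa}
 \kappa d=\sum_{l=s}^nl\binom nl\pi_l\ge\frac{s(nh/2)^s}W\ge\kappa_sd.
\end{equation}

Let $\Gamma(A)$ be the largest Euclidean norm of a mode-one fiber of $A$. Define the randomized map
\[
 G=G(y)=\widehat P(T)\,\one\{\Gamma(\widehat P(T))\le2\Lambda\}.
\]
One evaluation of $G$ takes one call to $\widehat P$. On every input, $\|G\|_\infty\le2\Lambda$ and $\|G\|_F\le2\Lambda n^{(k-1)/2}$.

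\subsection{The overlap and its slope at the origin}

The first lemma says that the overlap $\langle G,X\rangle$ is close to a linear function of $\beta$ with slope $\kappa pn^k$. The second bounds $\E_0\langle G,y\rangle$, which will turn out to be the derivative of the expected overlap at $\beta=0$.

\begin{lemma}[Overlap]\label{lem:overlap}
For $|\beta|\le\delta$, we have $\E_\beta\bigl|\langle G,X\rangle-\beta\kappa pn^k\bigr|\le2\rho n^{k/2}$.
\end{lemma}
\begin{proof}
By \eqref{eq:means},
\[
 \xi:=\langle P,X\rangle-\beta\kappa pn^k
 =\sum_f\sum_{\bi\in f}u_fX_\bi+\beta n\sum_f(g_fu_f-\kappa p).
\]
The entries of $X$ are orthonormal, and the terms of the last sum are independent and centered. Hence $\E|\xi|\le\frac12pn^{k/2}+\frac12pn^{(k+1)/2}\le\rho n^{k/2}$, by \eqref{eq:order}. It remains to check that
\[
 \bigl|\langle G,X\rangle-\beta\kappa pn^k\bigr|\le n^{k/2}\|\widehat P-P\|+|\xi|.
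\]
If $G=\widehat P$, this holds because $n^{-k/2}X$ is a product of unit vectors. Otherwise $G=0$, and the left side is at most $\Lambda n^{k/2}$. In that case $\|\widehat P-P\|\ge2\Lambda-p\sqrt n\ge\Lambda$.
\end{proof}

\begin{lemma}[Slope]\label{lem:slope}
We have $\E_0\langle G,y\rangle\le\frac14\kappa pn^k$.
\end{lemma}
\begin{proof}
Put $z=\E_0[y\mid T]$. When $\beta=0$, the pairs $(y_f,T_f)$ are independent and identically distributed. So are the vectors $z_f=\E_0[y_f\mid T_f]$. Let $\Sigma=\sum_f\|z_f\|_2$. Since $G$ is a function of $T$ and of independent random bits,
\[
 \E_0\langle G,y\rangle=\E_0\langle G,z\rangle\le\E_0[\Gamma(G)\Sigma]
 \le\E_0\Gamma(G)\,\E_0\Sigma+2\Lambda\sqrt{\operatorname{Var}\Sigma}.
\]
Here $\E_0\Gamma(G)\le\rho+p\sqrt n\le2\rho$ and $\operatorname{Var}\Sigma\le\E_0\|y\|_F^2=pn^k$.

Fix a possible value $t$ of $T_f$ with $l$ ones. At a position where $t_\bi=1$ we have $y_\bi=g_f$, so $z_\bi=\pi_l/\Pp_0\{T_f=t\}$. At a position where $t_\bi=0$,
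\[
 \E_0[y_\bi\mid T_f=t,\,J_f]=-\frac{g_fu_f}{1-u_f}=-g_fJ_fh,
\]
so $|z_\bi|\le p$. By \eqref{eq:moments} and \eqref{eq:kappa},
\[
 \E_0\|z_f\|_2\le\sum_{l=s}^n\binom nl\sqrt l\,\pi_l+p\sqrt n
 \le\frac{\kappa d}{\sqrt s}+\frac d{\sqrt n}\le\frac{2\kappa d}{\sqrt s}.
\]
The last step uses $\kappa\ge n^{-1/4}$ and $s\le\sqrt n$. Consequently,
\[
 \E_0\langle G,y\rangle\le\Bigl(\frac{4\rho}{\sqrt s}+\frac{2\delta\sqrt p}{\kappa}\Bigr)\kappa pn^k.
\]
The first term in parentheses is at most $4c_*$, and the second is at most $n^{-1/4}\sqrt{\log n}$.
\end{proof}

\subsection{Construction of the test}\label{sec:test}

We use two classical facts. First, for each $m\ge1$ there are explicit nodes $\lambda_1,\ldots,\lambda_{2m}\in[-1,1]$ and weights $\alpha_1,\ldots,\alpha_{2m}$ such that
\begin{equation}\label{eq:riesz}
 \sum_j|\alpha_j|=m,\qquad
 \sum_j\alpha_j\lambda_j^l=\one\{l=1\}\quad(0\le l\le m).
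\end{equation}
Namely, with $\vartheta_j=(2j-1)\pi/(2m)$, take $\lambda_j=\sin\vartheta_j$ and $\alpha_j=(-1)^{j+1}/(4m\sin^2(\vartheta_j/2))$. This is the formula of M.~Riesz~\cite{R14} for the derivative at zero of a trigonometric polynomial, applied to $\sin^l\vartheta$.

Second, Carbery and Wright \cite[Theorem~8]{CW01} proved that a nonzero polynomial $Y$ of degree at most $m$ in a log-concave random vector satisfies
\begin{equation}\label{eq:cw}
 \Pp\{|Y|\le u\,\E|Y|\}\le Cmu^{1/m}\qquad(u>0),
\end{equation}
where $C$ is an absolute constant.

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Put $m=\lceil10k\log n/\log(1/\eps)\rceil$. Then $m\le11k\log n/\log(1/\eps)$. By \eqref{eq:conditions}, \eqref{eq:risk} and $\kappa\ge\kappa_s$,
\begin{equation}\label{eq:m}
 n^{-11k}\le\eps^m\le n^{-10k},\qquad m\eps^{1/4}=o(1),\qquad m\rho\le\kappa\Lambda/160.
\end{equation}
All $o(1)$ terms depend only on $n$ and $k$.

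\subsubsection*{The statistic}
The test receives $y^*$, drawn from $\XOR(p/\eps,3\delta)$ or from $\XOR(p/\eps,0)$. Let $\Omega^*$ be its support. For $\bi\in\Omega^*$, let $b_\bi$ be the product of $y^*_\bi$ and an independent variable with density $(1+u)/2$ on $[-1,1]$. Given $\Omega^*$ and $X$, the $b_\bi$ are independent. In the planted case, $b_\bi$ has the log-concave density $(1+3\delta X_\bi u)/2$ and mean $\delta X_\bi$. In the null case, it is uniform on $[-1,1]$.

For $\Omega\subseteq\Omega^*$ and $v\in[-1,1]^{\Omega^*}$, define
\[
 \Phi_\Omega(v)=\E[\sigma\odot G(\sigma\odot y)].
\]
Here $y$ vanishes outside $\Omega$ and has independent signs of means $v_\bi$ on $\Omega$, and $\sigma$ is an independent copy of $X$. The tensor $\Phi_\Omega$ is a polynomial in $(v_\bi)_{\bi\in\Omega}$, affine in each variable. The law of $y$ has density $\prod_{\bi\in\Omega}(1+v_\bi y_\bi)$ with respect to uniform signs. Hence the homogeneous linear part of $\Phi_\Omega$ is
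\[
 \Phi^1_\Omega(v)=\E[\langle v,y\rangle\,\sigma\odot G(\sigma\odot y)],
\]
where $y$ now has uniform signs on $\Omega$.

Let $\Omega$ keep each element of $\Omega^*$ independently with probability $\eps$, and put
\[
 Z_\Omega(v)=\sum_j\alpha_j\Phi_\Omega(\lambda_jv)-\Phi^1_\Omega(v),
 \qquad Z(v)=\E_\Omega Z_\Omega(v).
\]
By \eqref{eq:riesz}, $Z$ has no monomials of degree at most $m$.

Using $2m+1$ calls to $\widehat P$, we can sample a tensor whose mean is $Z(b)$. Its Frobenius norm, like that of every $Z_\Omega(v)$, is at most
\[
 2\Lambda n^{(k-1)/2}(m+n^k)\le H:=\Lambda n^{2k}.
\]
Set $\eta=\eps^{m/4}\Lambda/n$. The test averages $\lceil4nH^2/\eta^2\rceil\le n^{C_k}$ independent samples. It answers ``planted'' if the average has Frobenius norm greater than $2\eta$. By Chebyshev's inequality, the average is within $\eta/2$ of $Z(b)$ with probability at least $1-1/n$. It therefore suffices to show that $\|Z(b)\|_F\le\eta$ with probability $1-o(1)$ in the null case, and that $\|Z(b)\|_F\ge3\eta$ with probability at least $9/10-o(1)$ in the planted case.

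\subsubsection*{Thinning damps high degrees}
In either case, condition on $\Omega^*$ and $X$. For $E\subseteq\Omega^*$, let
\[
 \chi_E=\prod_{\bi\in E}\frac{b_\bi-\E b_\bi}{\sqrt{\operatorname{Var}b_\bi}}.
\]
These variables are orthonormal. Expand $Z_\Omega(b)=\sum_EA_{\Omega,E}\chi_E$. The coefficient $A_{\Omega,E}$ vanishes unless $E\subseteq\Omega$, an event of probability $\eps^{|E|}$. By the Cauchy--Schwarz inequality,
\[
 \|\E_\Omega A_{\Omega,E}\|_F^2\le\eps^{|E|}\,\E_\Omega\|A_{\Omega,E}\|_F^2.
\]
Write $Z(b)=Z^{\le m}+Z^{>m}$ according to the size of $E$. Parseval's identity gives $\E\|Z^{>m}\|_F^2\le\eps^mH^2$. Hence, by \eqref{eq:m},
\begin{equation}\label{eq:high}
 \Pp\{\|Z^{>m}\|_F>\eta\mid\Omega^*,X\}\le\eps^{m/2}n^{4k+2}\le n^{2-k}\le1/n.
\end{equation}
In the null case $\E b_\bi=0$, so the $\chi_E$ are multiples of monomials and $Z^{\le m}=0$. Thus \eqref{eq:high} settles that case.

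\subsubsection*{The planted mean}
In the planted case, put $Y=n^{-k/2}\langle Z^{\le m},X\rangle$. Since $Z$ is affine in each variable,
\[
 \E[Y\mid\Omega^*,X]=n^{-k/2}\langle Z(\delta X),X\rangle.
\]
Unconditionally, $\Omega$ contains each index independently with probability $p$. We may thus realize $\XOR(p,\beta)$ with support $\Omega$, and define
\[
 \psi(\beta)=\E_\beta[\langle G,X\rangle\mid\Omega^*],\qquad
 \mathcal D=\E_0[\langle G,y\rangle\mid\Omega^*].
\]
For fixed $X$, the tensor $X'=\sigma\odot X$ has the same law as $\sigma$. Substituting $y'=\sigma\odot y$ gives $\E_\Omega\langle\Phi_\Omega(\beta X),X\rangle=\psi(\beta)$. When $y$ has uniform signs, $y'$ also has uniform signs and is independent of $X'$. The entries of $X'$ are orthonormal, so
\[
 \E_\Omega\langle\Phi^1_\Omega(\delta X),X\rangle
 =\delta\,\E\bigl[\langle X',y'\rangle\langle G(y'),X'\rangle\mid\Omega^*\bigr]
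 =\delta\mathcal D.
\]
Therefore
\begin{equation}\label{eq:planted-mean}
 n^{k/2}\,\E[Y\mid\Omega^*,X]=\sum_j\alpha_j\psi(\lambda_j\delta)-\delta\mathcal D.
\end{equation}

Note that $\delta\kappa pn^k=\kappa\Lambda n^{k/2}$. Lemma~\ref{lem:overlap}, \eqref{eq:riesz} and \eqref{eq:m} give
\[
 \E\Bigl|\sum_j\alpha_j\psi(\lambda_j\delta)-\kappa\Lambda n^{k/2}\Bigr|
 \le2m\rho n^{k/2}\le\frac{\kappa\Lambda n^{k/2}}{80}.
\]
So the sum in \eqref{eq:planted-mean} is at least $\frac34\kappa\Lambda n^{k/2}$ with probability at least $19/20$.

For the other term, write $\mathcal D=\E[F(\Omega)\mid\Omega^*]$, where $F(\Omega)=\E_0[\langle G,y\rangle\mid\Omega]$. Then $|F(\Omega)|\le2\Lambda|\Omega|$. Expand $F$ in products of the independent variables $\one\{\bi\in\Omega\}-p$. Conditioning on $\Omega^*$ replaces each factor by $\eps\one\{\bi\in\Omega^*\}-p$. The new factors are independent and centered, with variance $p(\eps-p)\le\eps p(1-p)$. Hence, as $pn^k\ge1$,
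\[
 \operatorname{Var}\mathcal D\le\eps\operatorname{Var}F(\Omega)\le8\eps\Lambda^2(pn^k)^2.
\]
By Lemma~\ref{lem:slope}, Chebyshev's inequality and \eqref{eq:conditions},
\[
 \Pp\{\mathcal D>\tfrac12\kappa pn^k\}\le128\eps\Lambda^2/\kappa^2\le128c_*\le1/20.
\]
It follows from \eqref{eq:planted-mean} that $\E[Y\mid\Omega^*,X]\ge\kappa\Lambda/4$ with probability at least $9/10$.

\subsubsection*{Anticoncentration}
Condition on such a pair $(\Omega^*,X)$. Then $Y$ is a polynomial of degree at most $m$ in the log-concave vector $b$. By \eqref{eq:cw} with $u=\eps^{m/4}$, and by \eqref{eq:m}, with probability $1-o(1)$ we have
\[
 |Y|\ge\eps^{m/4}\kappa\Lambda/4\ge4\eta.
\]
Since $\|X\|_F=n^{k/2}$, we also have $\|Z(b)\|_F\ge|Y|-\|Z^{>m}\|_F$. Together with \eqref{eq:high}, this settles the planted case.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
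Put $L=\log Q$, which is large when $n$ is large. If $d>L$, then $d_Q\le2d$. For small enough $c_k$, no estimator then satisfies the assumption, by \eqref{eq:minimax}. So let $d\le L$, and put
\[
 \zeta=\frac L{\log(e+L/d)},\qquad s=\lceil\zeta/16\rceil\le L.
\]
Then $d\le2\zeta$, and hence $d_Q\le48s$. If $s\ge2$, then $8s\le\zeta\le L$, so $(s-1)\log(8s/d)\le L/16$. This bound also holds for $s=1$. Thus
\[
 \log(1/\kappa_s)\le\log8+L/16+L/2\le L,
\]
that is, $\kappa_s\ge1/Q$.

Choose $\Lambda=Q^2$ and $\eps=Q^{-7}$. The assumptions on $Q$ and $p$ give $n^{1-k}\le p\le(\log n)/n$ and \eqref{eq:conditions} for large $n$. Moreover,
\[
 \kappa_s\Lambda\frac{\log(1/\eps)}{\log n}\ge\frac{7QL}{\log n}\ge\sqrt s.
\]
Hence a risk of at most $c_*\sqrt{d_Q/48}$ satisfies \eqref{eq:risk}. Proposition~\ref{prop:reduction} gives a test at strength $9Q^{11}/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
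For (i), take $Q=R^{1/(24a)}$. Then $\log n\le Q\le n^{1/24}$ and $pn^{k/2}\ge\sqrt n\ge6Q^2$. Suppose that the risk is at most $c_k\sqrt{d_Q}$. Theorem~\ref{thm:reduction} gives a test of cost $n^{O(1)}e^{Cn/R}$ for a problem of strength at most $S=Q^{12}$. For large $n$, this cost is less than $\exp(n/\sqrt R)=\exp(n/S^a)$, which contradicts \ref{H2}. Finally, $d_Q\ge d_R/(24a)$.

For (ii), suppose first that $p\ge n^{-k/2+\gamma}$, and take $Q=n^{\gamma/24}$. Then $9Q^{11}/d\le n^{k/2-1-\gamma/2}$ for large $n$. By Theorem~\ref{thm:reduction} and \ref{H1}, the risk exceeds $c_k\sqrt{d_Q}\ge c_k\sqrt{\gamma d_n/24}$.

Next let $n^{1-k}\le p\le n^{-k/2-\gamma}$. Apply Proposition~\ref{prop:reduction} with
\[
 s=1,\qquad \Lambda=pn^{k/2}/6\le1,\qquad \eps=n^{-\gamma/2}.
\]
Here $\kappa_1\ge1/14$, so \eqref{eq:conditions} holds for large $n$. The resulting XOR problem has bias $1/2$ and strength at most $n^{k/2-1-\gamma/2}$. By \ref{H1}, the bound \eqref{eq:risk} must fail. Hence the risk exceeds $c_*\gamma\Lambda/28$.

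If $p\le n^{1-k}$, then $pn^{k/2}\le\sqrt d$, and \eqref{eq:poly-rate} follows from \eqref{eq:minimax}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:question}]
In this range the minimax risk has order $\sqrt d$, and both $pn^{k/2}/\sqrt d$ and $d_n/d$ tend to infinity. Theorem~\ref{thm:lower}(ii) with $\gamma=1/10$ gives the claim unless $n^{-1/10}<pn^{k/2}<n^{1/10}$. In that case $\mathcal P(p)\supseteq\mathcal P(n^{-k/2-1/10})$. The same theorem, applied to the smaller class, bounds the risk below by $c_kn^{-1/10}$, whereas $\sqrt d\le n^{-1/5}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A03} M.~Alekhnovich. More on average case vs approximation complexity. In \emph{FOCS}, 2003.

\bibitem{BM16} B.~Barak and A.~Moitra. Noisy tensor completion via the sum-of-squares hierarchy. In \emph{COLT}, 2016.

\bibitem{Boe24} M.~T. Boedihardjo. Injective norm of random tensors with independent entries. arXiv:2412.21193.

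\bibitem{BLM13} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem{CW01} A.~Carbery and J.~Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.}, 8:233--248, 2001.

\bibitem{DW26} G.~Dai and K.~Wang. Sharp injective norm bounds for inhomogeneous Gaussian tensors and sparse extensions. arXiv:2611.02813.

\bibitem{F02} U.~Feige. Relations between average case complexity and approximation complexity. In \emph{STOC}, 2002.

\bibitem{FO05} U.~Feige and E.~Ofek. Spectral techniques applied to sparse random graphs. \emph{Random Structures Algorithms}, 27:251--275, 2005.

\bibitem{FKS89} J.~Friedman, J.~Kahn, and E.~Szemer\'edi. On the second eigenvalue in random regular graphs. In \emph{STOC}, 1989.

\bibitem{FW95} J.~Friedman and A.~Wigderson. On the second eigenvalue of hypergraphs. \emph{Combinatorica}, 15:43--65, 1995.

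\bibitem{HS24} S.~Hirahara and N.~Shimizu. Planted clique conjectures are equivalent. In \emph{STOC}, 2024.

\bibitem{KMOW17} P.~K. Kothari, R.~Mori, R.~O'Donnell, and D.~Witmer. Sum of squares lower bounds for refuting any CSP. In \emph{STOC}, 2017.

\bibitem{KWB19} D.~Kunisky, A.~S. Wein, and A.~S. Bandeira. Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636.

\bibitem{LLV17} C.~M. Le, E.~Levina, and R.~Vershynin. Concentration and regularization of random graphs. \emph{Random Structures Algorithms}, 51:538--561, 2017.

\bibitem{LL26} Z.~Lin and H.~Lu. Sharp fiber comparisons for random tensors. arXiv:2610.39389.

\bibitem{LP26} K.~Lucca and L.~Pesenti. Norm bounds for sparse random tensors and spectral gap of random hypergraphs. arXiv:2607.07308.

\bibitem{NR25} A.~Nagda and P.~Raghavendra. On optimal distinguishers for planted clique. In \emph{FOCS}, 2025.

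\bibitem{RRS17} P.~Raghavendra, S.~Rao, and T.~Schramm. Strongly refuting random CSPs below the spectral threshold. In \emph{STOC}, 2017.

\bibitem{R14} M.~Riesz. Eine trigonometrische Interpolationsformel und einige Ungleichungen f\"ur Polynome. \emph{Jahresber. Deutsch. Math.-Verein.}, 23:354--368, 1914.

\bibitem{WEM19} A.~S. Wein, A.~El~Alaoui, and C.~Moore. The Kikuchi hierarchy and tensor PCA. In \emph{FOCS}, 2019.

\bibitem{WY16} Y.~Wu and P.~Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. \emph{IEEE Trans. Inform. Theory}, 62:3702--3720, 2016.

\bibitem{ZZ21} Z.~Zhou and Y.~Zhu. Sparse random tensors: concentration, regularization and applications. \emph{Electron. J. Stat.}, 15:2483--2516, 2021.

\bibitem{ZZ26} Z.~Zhou and Y.~Zhu. Sharp spectral norm concentration and regularization of sparse random tensors. arXiv:2609.20520, version dated September 25, 2026.

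\end{thebibliography}
\end{document}
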